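\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\title{Sharp Logarithmic Regret for Online Resource Allocation\\ with General Stochastic Consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Requests with random rewards and sizes arrive over $T$ periods, and each must be rejected or served at once from $m$ capacitated resources. Jiang and Zhang (2020) proved an $O(nm^2\log T)$ regret bound for fixed capacities, $n$ possible reward vectors, and sizes driven by one scalar random variable. We remove the restrictions to finitely many rewards and to scalar sizes, allow a request to use several resources together, and improve the bound to $O(m\log T)$. Our regularity condition is weaker than theirs and is measured by a constant $L$. For rewards in $[0,1]$, the leading term of the bound is $\frac{L}{2}m\log\LP$, where $\LP\le T$ is the fluid value. A lower bound against the prophet shows that this term, including its coefficient, is optimal for every $m$ and $L$. The policy re-solves the fluid dual with a logarithmic barrier. In the original model with $n$ reward vectors, we show that the worst-case regret is $\Theta(\min\{n,m\}\log T)$ as $T\to\infty$. The method also gives $O(m\log T)$ regret for online linear programming under a hazard rate condition, for all capacities and without non-degeneracy.
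\end{abstract}

\section{Introduction}
A decision maker holds $m$ resources and faces $T$ independent requests from a known distribution. Each request reveals what it would pay and what it would consume under each way of serving it. She must pick one of these ways, or reject the request, before seeing the next one. Her \emph{regret} is the expected reward she loses relative to a prophet who sees all requests in advance.

With one resource this is the online stochastic knapsack problem. For fixed capacity and unit rewards, \citet{AX} proved $O(\log T)$ regret under regularity conditions on the size distribution near zero. \citet{JZ} extended this to assignment among $m$ resources. Their main theorem gives $O(nm^2\log T)$ regret when the reward vector takes $n$ values and, given the rewards, the size vector is a fixed vector times a scalar random variable. They also obtain $O(m\log T)$ when neither reward nor size depends on the resource. They leave two cases open: multidimensional sizes, and resource-dependent rewards with infinite support. Their evidence for tightness is numerical.

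This paper treats both open cases and determines the worst-case regret to leading order.

\subsection{Main Results and Contributions}
We scale rewards to lie in $[0,1]$ and write $\LP\le T$ for the value of the fluid relaxation.

Our main result, Theorem~\ref{thm:main}, allows each request to offer any finite menu of rewards and consumption vectors. It requires one regularity inequality on the sizes, with a constant $L$ (Assumption~\ref{as:size}). This inequality follows from the conditions of \citet{JZ}. It also holds for many distributions with independent or partially correlated sizes. For fixed capacities and $\LP\to\infty$, our policy satisfies
\begin{equation}\label{eq:intro}
\Reg\le\Big(\frac L2+o(1)\Big)\,m\log\LP .
\end{equation}
The underlying bound is explicit and holds for every $T$. It does not involve the number of reward values or the length of the menus.

Theorem~\ref{thm:lower} shows that no policy can improve the coefficient in \eqref{eq:intro} over this class of instances, for any $m$ and $L$. The comparison is with the actual integer prophet.

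Theorem~\ref{thm:class} gives $O(n\log T+nm)$ regret for a model with $n$ request classes, which contains both settings of \citet{JZ}. As a result, their $O(nm^2\log T)$ becomes $\Theta(\min\{n,m\}\log T)$ as $T\to\infty$, and their $O(m\log T)$ becomes $O(\log T+m)$. As in their paper, these orders omit a term that is linear in the capacities and independent of $T$.

Two ideas drive the upper bounds. First, we bound the curvature of the dual function from below by the second moment matrix of the accepted consumption. The dual may be flat in some directions, but consumption does not fluctuate in those directions, so no eigenvalue bound is needed. Second, a logarithmic barrier keeps in reserve an amount of each resource with a fixed value at current prices. One request then changes prices only by a small factor, and the reserve costs less than the leading term.

\subsection{Other Related Literature}
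For one resource with uniform rewards and sizes, \citet{Lueker} proved matching logarithmic bounds. With unit rewards, uniform sizes and unit capacity, the online problem is equivalent to online selection of an increasing subsequence \citep{CFW}. Its value is known to be $\sqrt{2T}-\frac1{12}\log T+O(1)$; see \citet{Sek} and, for Poisson arrivals, \citet{GS}. Our coefficient equals $\frac1{12}$ in that case. \citet{AKX} recently proved central limit theorems for the one-resource, unit-reward problem.

When requests have finite support, constant regret is possible \citep{JK,VB}. For accept/reject decisions with continuous rewards, known as online linear programming (OLP), bounds of order $\log T$ or $\log T\log\log T$ have been proved under non-degeneracy or second-order growth conditions \citep{LY,Bray,BBP,JMZ}. Some of these papers also learn the distribution, which we do not. Without such conditions, $O(\log^2T)$ bounds are known for finitely many consumption vectors \citep{BKK,JMZ}. \citet{Zb} allows finitely many consumption directions with a random scalar size bounded away from zero, and obtains $O(\log^2T)$ or a polynomial rate depending on the distribution. \citet{CW} obtain $O(\log^2T)$ for arbitrary bounded consumption and uniform-like conditional rewards whose support starts at zero.

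Our main setting differs from OLP: there is a choice among resources, rewards may be deterministic, and the relevant sizes tend to zero. Our proof nevertheless applies to OLP when the conditional reward density is bounded below on a support interval starting at zero (Assumption~\ref{as:reward}). It gives $O(m\log T)$ for all capacities. In that setting it removes one logarithm from the bound of \citet{CW}, using a different policy. For more general reward supports, $\log^2T$ and polynomial lower bounds are known \citep{Za,Zb}.

\citet{AKX} also cite a paper titled \emph{Online resource allocation: Logarithmic corrections and constant optimality gaps}. We have not seen it and cannot compare with it.

Several of our tools are borrowed. Telescoping a re-solved fluid value is the method of \citet{Lueker}, \citet{AX} and \citet{JZ}. Tracking capacity per remaining period follows \citet{JK}. Logarithmic barriers are classical \citep{FM}, and \citet{GR} used interior-point ideas for online bin packing. Our lower bound uses a martingale multiplier, a form of information relaxation \citep{BSS}.

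\section{Problem Formulation}
The initial capacity is $c\in(0,\infty)^m$. A request is a list $Z=(r_k,d_k)_{k=1}^K$ of options, with rewards $r_k\in[0,1]$ and consumption vectors $d_k\in\mathbb R_+^m$. Option $0$, with $(r_0,d_0)=(0,0)$, stands for rejection. We write $|x|$ for the $\ell_1$ norm. If rewards lie in $[0,r_{\max}]$, our bounds apply after rescaling and are then multiplied by $r_{\max}$.

The \emph{assignment model} of \citet{JZ} is the case where $K=m$ and option $j$ uses a positive amount of resource $j$ only. In that model $d_j$ also denotes this scalar amount. OLP is the case $K=1$.

The requests $Z_1,\dots,Z_T$ are independent copies of $Z$. In period $t$, a policy $\pi$ picks one option using $Z_1,\dots,Z_t$ and its own randomness. Its total consumption must be at most $c$ on every sample path. Let $V^\pi$ be its total reward. Let $V^{\rm off}$ be the largest total reward of any feasible sequence of options chosen in hindsight. Then
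\[
\Reg(\pi)=\E[V^{\rm off}]-\E[V^\pi].
\]

\section{Regret Bound for General Case}
We first bound the prophet by a dual function. We then state the regularity conditions and the curvature estimate they imply. The policy, its regret bound and the matching lower bound follow.

\subsection{Prophet Upper Bound}
An \emph{allocation rule} $x$ maps each request measurably to a probability vector on $\{0,\dots,K\}$. The usual fluid relaxation is
\begin{equation}\label{eq:LP}
\LP=\max_x\Big\{T\,\E\sum_k r_kx_k(Z)\ :\ T\,\E\sum_k d_kx_k(Z)\le c\Big\}.
\end{equation}
The maximum is attained because the feasible set is convex, closed and bounded in $L^2$.

Our size condition will concern only options with $|d_k|\le\omega$, for some $\omega\in(0,\infty]$. To exclude larger options, we charge an artificial fee $1/\omega$ per unit of consumption. Define the net rewards and the dual function by
\[
\rho_k=r_k-|d_k|/\omega,\qquad D(p)=\E\max_{0\le k\le K}(\rho_k-p\cdot d_k)\in[0,1],\qquad p\in\mathbb R^m_+.
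\]

\begin{lemma}\label{lem:ub}
For every $p\ge0$, we have $\E[V^{\rm off}]\le\LP\le p\cdot c+TD(p)+|c|/\omega$.
\end{lemma}
\begin{proof}
Set $x_k(z)=\frac1T\sum_t\PP(\text{the prophet picks $k$ in period $t$}\mid Z_t=z)$. This rule is feasible in \eqref{eq:LP} and has value $\E[V^{\rm off}]$. For the second inequality, average $r_k\le\max_l(\rho_l-p\cdot d_l)+p\cdot d_k+|d_k|/\omega$ under any feasible rule.
\end{proof}

Call a rule \emph{$p$-greedy} if it selects only maximizers of $\rho_k-p\cdot d_k$. Let $a$ be the random consumption vector it selects, let $\bar a=\E a$, and let $\bar\rho$ be its expected net reward. Since rejection is available,
\begin{equation}\label{eq:greedy}
p\cdot a\le1,\qquad \bar\rho=D(p)+p\cdot\bar a.
\end{equation}
We use the following standard fact \citep[Chapter 7]{SDR}. If the expectation of a random convex function is finite near a point, its subgradients there are exactly the expectations of measurable selections of subgradients. Thus, for $p\in(0,\infty)^m$,
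\begin{equation}\label{eq:subgrad}
-\partial D(p)=\{\bar a:\text{ the rule is $p$-greedy}\}.
\end{equation}

\subsection{Regularity Conditions}
Let $Z^s$ be the request $Z$ with all consumption vectors multiplied by $s$. Let $[Z]$ be $Z$ with every option satisfying $|d_k|>\omega$ replaced by $(0,0)$. The \emph{null request} has all options equal to $(0,0)$.

\begin{assumption}\label{as:size}
There are $L>0$ and $\omega\in(0,\infty]$ such that, for every Borel set $\mathcal A$ of non-null requests,
\[
\int_1^\infty\PP([Z^s]\in\mathcal A)\,\frac{ds}{s^3}\le L\,\PP([Z]\in\mathcal A).
\]
\end{assumption}

In words, inflating all sizes by a random factor cannot make any configuration of small options much more likely. The condition is preserved under arbitrary mixtures with common $L$ and $\omega$. This is why the number of reward values plays no role.

\begin{lemma}\label{lem:examples}
Let $Y$ be any random element that determines the rewards.
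\begin{enumerate}
\item[(a)] Suppose $d_k=ub_k$, where $u>0$, the vectors $b_k$ are determined by $Y$, and $|b_k|\ge\underline b>0$ for $k\ge1$. Let $F$ be the conditional law of $u$ given $Y$, and let $f$ be the density of its absolutely continuous part. If almost surely
\begin{equation}\label{eq:scalar}
\int_{(0,w]}u^2\,dF(u)\le L\,w^3f(w)\quad\text{for almost all }w\in(0,\bar\omega),
\end{equation}
then Assumption~\ref{as:size} holds with $\omega=\underline b\,\bar\omega$.
\item[(b)] Suppose $F$ has a density $f$ such that, on $(0,\bar\omega)$, the function $w^3f(w)$ is nondecreasing and $\gamma F(\lambda w)\le F(w)$, where $0<\lambda<1<\gamma$. Then \eqref{eq:scalar} holds with $L=\frac{\gamma(\lambda^{-2}-1)}{2(\gamma-1)}$. For $F(w)=w^\alpha$ on $[0,1]$, it holds with $L=1/(\alpha+2)$ and $\bar\omega=1$.
\item[(c)] In the assignment model, suppose that given $Y$ the size vector lies in $[0,1]^m$ and has a density between $f_0>0$ and $f_1$ there. Then Assumption~\ref{as:size} holds with $L=f_1/f_0$ and $\omega=1/(2m)$.
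\item[(d)] In the assignment model, suppose that given $Y$ the sizes are independent with densities $f_j$, each $wf_j(w)$ is nondecreasing on $(0,\omega]$, and $\sum_j\PP(d_j\le\omega\mid Y)\le\frac12$. Then Assumption~\ref{as:size} holds with $L=1$.
\end{enumerate}
\end{lemma}

The hypotheses in (b) are the typical-class conditions of \citet{AX}. \citet{JZ} assume these and an additional upper bound on $F(w)/F(\lambda w)$. So (a) and (b) cover all their instances, and also allow arbitrary resource-dependent rewards. Parts (c) and (d) cover multidimensional sizes.

For OLP, regularity can come from the rewards instead.

\begin{assumption}\label{as:reward}
We have $K=1$ and $\omega=\infty$. Given $d_1$, the reward has a density $f(\cdot\mid d_1)$ with $\PP(r_1>x\mid d_1)\le L f(x\mid d_1)$ for almost all $x\in(0,1)$.
\end{assumption}

This places no restriction on the law of $d_1$. It holds with $L=1/f_0$ if each conditional support is an interval starting at zero on which the density is at least $f_0$.

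The analysis uses either assumption only through the next estimate.

\begin{lemma}\label{lem:curv}
Suppose Assumption~\ref{as:size} or Assumption~\ref{as:reward} holds. Let $p,q\in(0,\infty)^m$, let $a$ be the consumption under a $p$-greedy rule, and put $z=(q-p)\cdot a$. If $z\le\varepsilon$ almost surely for some $\varepsilon>0$, then
\[
B(q):=D(q)-D(p)+(q-p)\cdot\bar a\ \ge\ \frac{\E[z^2]}{2(L+\varepsilon)}.
\]
\end{lemma}

Lemmas~\ref{lem:examples} and~\ref{lem:curv} are proved in the appendix.

\subsection{Adaptive Barrier Policy}
From now on $\tau$ counts the remaining periods. Fix any number $H\ge1+\log(1+\LP/m)$ and set $W=8\sqrt H$. For $\tau\ge0$ and a positive capacity vector $C$, define
\begin{equation}\label{eq:Psi}
\Psi_\tau(C)=\min_{p\in(0,\infty)^m}\Big\{p\cdot C+\tau D(p)-W\sum_{j=1}^m\log p_j\Big\}.
\end{equation}
The objective is strictly convex and tends to infinity at the boundary and at infinity, so it has a unique minimizer $p$. By \eqref{eq:subgrad}, some $p$-greedy rule satisfies
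\begin{equation}\label{eq:foc}
C=\tau\bar a+y,\qquad\text{where } y_j=W/p_j.
\end{equation}
This rule plans to use all capacity except a reserve $y$. We fix a measurable choice of such a rule for each state.

\begin{algorithm}[ht]
\caption{Adaptive Barrier Policy ($\mathrm{ABP}_1$)}
\begin{algorithmic}[1]
\STATE Set $C=c$.
\FOR{$\tau=T,T-1,\dots,1$}
\STATE Compute the minimizer $p$ in \eqref{eq:Psi} and a $p$-greedy rule satisfying \eqref{eq:foc}.
\STATE Apply the rule to the arriving request, and subtract its consumption $a$ from $C$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

By \eqref{eq:greedy} and \eqref{eq:foc}, $a_j\le1/p_j\le C_j/W$. The selected option therefore always fits, and all capacities stay positive. The next lemma bounds the loss in one period.

\begin{lemma}\label{lem:step}
Suppose Assumption~\ref{as:size} or Assumption~\ref{as:reward} holds. At every state $(\tau,C)$ with $\tau\ge1$, the policy satisfies
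\begin{align}
\Psi_\tau(C)-\bar\rho-\E\,\Psi_{\tau-1}(C-a)&\le\min\Big\{\frac{(L+8/W)\,m}{2\tau},\ \frac{\bar\rho}{W}\Big\},\label{eq:step}\\
\Psi_{\tau-1}(C)-\Psi_{\tau-1}(C-a)&\le2\quad\text{almost surely}.\label{eq:jump}
\end{align}
\end{lemma}

We sum the first bound in \eqref{eq:step} over early periods and the second over late periods. This produces $\log\LP$ in place of $\log T$. It remains to pay for the barrier. Its cost is logarithmic in the value of the unused capacity, and by duality that value is bounded in terms of the total loss. Solving the resulting inequality leads to the function
\begin{equation}\label{eq:R}
\cR(H)=\frac L2H+\sqrt H\,\big(25+13L+4\log H\big).
\end{equation}
For use in Section~\ref{sec:class}, we allow some capacity to be discarded along the way.

\begin{lemma}\label{lem:total}
Suppose Assumption~\ref{as:size} or Assumption~\ref{as:reward} holds. Run $\mathrm{ABP}_1$, but after each decision allow capacity to be discarded in a non-anticipating way that leaves it positive. Suppose the resulting decreases of $\Psi_{\tau-1}$ sum to at most a constant $\Theta$ on every sample path. Then the total reward $V$ satisfies
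\[
\LP-\E[V]\le m\,\cR(H)+3\Theta+|c|/\omega.
\]
\end{lemma}

Both proofs are in the appendix. Taking $\Theta=0$ and applying Lemma~\ref{lem:ub} gives the main result.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:size} or Assumption~\ref{as:reward} holds, and take $H=1+\log(1+\LP/m)$. For all $T$ and $c$,
\[
\Reg(\mathrm{ABP}_1)\le\frac L2\,mH+m\sqrt H\,\big(25+13L+4\log H\big)+\frac{|c|}{\omega}.
\]
In particular, for $T\ge2$ the regret is at most $O((1+L)\,m\log T)+|c|/\omega$, with an absolute implied constant. Under Assumption~\ref{as:reward} the last term is zero.
\end{theorem}

\noindent\textbf{Remark:} \citet{JZ} split each resource among the reward types and use a closed form for each subproblem. The split causes their factor $n$, and the closed form requires scalar sizes. They must also account for thresholds that exceed the remaining capacity. Lemma~\ref{lem:curv} replaces the split and the closed form, and the barrier ensures that no threshold needs truncating.

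\subsection{Asymptotic Optimality}
With $m$, $L$ and $|c|/\omega$ fixed, Theorem~\ref{thm:main} shows that $\mathrm{ABP}_1$ earns a fraction $1-O(\log\LP/\LP)$ of the prophet's reward as $\LP\to\infty$. We now show that the leading term of its regret is optimal in the worst case.

Fix $1\le n\le m$. Call an assignment instance \emph{$n$-diagonal} if it has $n$ equally likely request classes, class $i$ earns $1$ on resource $i$ and $0$ elsewhere, and the size $u$ is the same on all resources and independent of the class.

\begin{theorem}\label{thm:lower}
In both cases below, Assumption~\ref{as:size} holds, $\LP\to\infty$, and
\[
\inf_\pi\Reg(\pi)\ge\Big(\frac L2-o(1)\Big)\,n\log\LP .
\]
\begin{enumerate}
\item[(a)] The $n$-diagonal instance with $c_j=1$ and $\PP(u\le w)=w^\alpha$ on $[0,1]$, where $\alpha>0$ is fixed and $T\to\infty$. Here $L=1/(\alpha+2)$, $\omega=1$, and $\LP$ is of order $T^{1/(1+\alpha)}$.
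\item[(b)] For any prescribed $L>0$, a suitable sequence of $n$-diagonal instances with $|c|/\omega\le m$.
\end{enumerate}
\end{theorem}

With $n=m$, this matches Theorem~\ref{thm:main} for every $m$ and $L$. The instances in (a) satisfy all assumptions of the main theorem of \citet{JZ}. The proof is in the appendix.

\section{Regret Bound for Finite-Class Case}\label{sec:class}
When there are fewer classes than resources, Theorem~\ref{thm:lower} leaves room for a better upper bound. This section provides it.

\begin{assumption}\label{as:class}
In the assignment model, each request reveals a class $i\in\{1,\dots,n\}$ and scalars $\xi\in[0,1]$ and $u>0$. On resource $j$ it has reward $\xi r_{ij}$ and size $ub_{ij}$, for constants $r_{ij}\in[0,1]$ and $b_{ij}\ge\underline b>0$. Given $(i,\xi)$, the law of $u$ satisfies \eqref{eq:scalar}.
\end{assumption}

The finite-support setting of \citet{JZ} is the case $\xi\equiv1$. Their resource-independent setting is the case $n=1$ with $r_{1j}=b_{1j}=1$.

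To class $i$ we attach a one-resource problem, whose request is $(\xi,u)$ when the class is $i$ and is null otherwise. By Lemma~\ref{lem:examples}(a), it satisfies Assumption~\ref{as:size} with constants $L$ and $\bar\omega$. Let $\Phi_i(C)$ be its fluid value at capacity $C$, and put
\[
H_i=1+\log\Big(1+\Phi_i\Big(\sum_jc_j/b_{ij}\Big)\Big)\le1+\log(1+T).
\]

We adopt the split by class and the cumulative capacities of \citet{JZ}. Take an optimal rule $x$ in \eqref{eq:LP}, and give class $i$ the amount $c_{ij}=T\,\E[\ind{\text{class }i}\,d_jx_j(Z)]$ of resource $j$. For each class, Algorithm~\ref{alg:two} runs $m$ virtual copies of $\mathrm{ABP}_1$ on its one-resource problem. The copies share the weight $W=8\sqrt{H_i}$ and one uniform random variable per period. A copy accepts a tied request when this variable is below a threshold chosen to satisfy \eqref{eq:foc}. A copy with zero capacity always rejects.

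\begin{algorithm}[ht]
\caption{Nested Barrier Policy ($\mathrm{ABP}_2$), for class $i$}\label{alg:two}
\begin{algorithmic}[1]
\STATE Order the resources so that $r_{i1}\ge\dots\ge r_{im}$. Set $C_0=0$, and give copy $l$ the capacity $C_l=\sum_{j\le l}c_{ij}/b_{ij}$.
\STATE When a class-$i$ request arrives, show it to all copies. If none accepts, reject it. Otherwise let $j$ be the first accepting copy, put $C'=C_j-u$, and perform steps 3 and 4.
\STATE If $C'\ge C_{j-1}$, serve the request with resource $j$. Otherwise declare an \emph{overflow} and reject it.
\STATE In either case, replace $C_l$ by $C_l-u$ for $l\ge j$ and by $\min\{C_l,C'\}$ for $l<j$.
\end{algorithmic}
\end{algorithm}

Each resource overflows at most once per class. Dividing capacity among $m$ resources therefore costs $O(m)$ per class over the whole horizon.

\begin{theorem}\label{thm:class}
Under Assumption~\ref{as:class}, $\mathrm{ABP}_2$ is feasible and, with $\cR$ as in \eqref{eq:R},
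\[
\Reg(\mathrm{ABP}_2)\le\sum_{i=1}^n\cR(H_i)+7nm+\frac{|c|}{\underline b\,\bar\omega}.
\]
\end{theorem}

Theorem~\ref{thm:main} also applies under Assumption~\ref{as:class}, by Lemma~\ref{lem:examples}(a). For fixed capacities, the better of the two policies has regret at most $(\frac L2+o(1))\min\{n,m\}\log T$. Theorem~\ref{thm:lower}(a), with $\min\{n,m\}$ classes, shows that this order is optimal. On the instances of Theorem~\ref{thm:lower}(a) we have $H_i=\frac{\log T}{1+\alpha}+O(1)$, so the upper and lower bounds meet:
\[
\inf_\pi\Reg(\pi)=(1+o(1))\,\frac{n\log T}{2(\alpha+1)(\alpha+2)}.
\]

\section{Concluding Remarks}
Under one regularity inequality, re-solving with a logarithmic barrier has regret at most $(\frac L2+o(1))\,m\log\LP$ for general menus of rewards and consumption vectors. No smaller coefficient holds over this class. With $n$ request classes, the worst-case order is $\min\{n,m\}\log T$.

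Our constants are sharp in the worst case, and particular instances may have smaller regret. We do not know whether the second-order term $m\sqrt H\log H$ can be reduced to $O(m)$. We also do not know whether the same dependence on $m$ is possible when the distribution must be learned.

\appendix
\section*{Appendix: Proofs of Lemmas and Theorems}

\section{Proof of Lemma \ref{lem:examples}}
It suffices to verify Assumption~\ref{as:size} conditionally on $Y$.

(a) If $[Z^s]$ is non-null, then $su\le\bar\omega$. So the event $[Z^s]\in\mathcal A$ has the form $su\in A$, for a set $A\subseteq(0,\bar\omega]$ that does not depend on $s$. Substituting $w=su$ gives
\[
\int_1^\infty\PP(su\in A)\frac{ds}{s^3}=\int_Aw^{-3}\int_{(0,w]}u^2\,dF(u)\,dw\le L\int_Af(w)\,dw\le L\,\PP(u\in A).
\]

(b) The two hypotheses give
\[
(1-1/\gamma)F(w)\le F(w)-F(\lambda w)\le w^3f(w)\int_{\lambda w}^wu^{-3}du=\tfrac12(\lambda^{-2}-1)\,wf(w).
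\]
Now use $\int_0^wu^2\,dF(u)\le w^2F(w)$. For $F(w)=w^\alpha$, direct integration gives equality in \eqref{eq:scalar}.

(c), (d) Fix a nonempty set $J\subseteq\{1,\dots,m\}$. Consider the density of $(sd_j)_{j\in J}$, at a point $w\in(0,\omega]^J$, on the event that $sd_j>\omega$ for all $j\notin J$.

In (c), this density is at most $f_1$ for every $s\ge1$. At $s=1$ it is at least $f_0(1-\omega)^m\ge f_0/2$.

In (d), it is at most $\prod_{j\in J}s^{-1}f_j(w_j/s)\le\prod_{j\in J}f_j(w_j)$ for every $s\ge1$. At $s=1$ it is at least half of the last product.

Sum over $J$ and use $\int_1^\infty s^{-3}ds=\frac12$. \qed

\section{Proof of Lemma \ref{lem:curv}}
Put $\hat p_j=p_j+1/\omega$ and $\hat q_j=q_j+1/\omega$. For a request $Z$, define
\begin{align*}
\Delta(Z)&=\max_k(r_k-\hat p\cdot d_k)-\max_k(r_k-\hat q\cdot d_k),\\
g(Z)&=\max_k(r_k-\hat q\cdot d_k)-\max_{k\in K_p(Z)}(r_k-\hat q\cdot d_k),
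\end{align*}
where $K_p(Z)\subseteq\{0,\dots,K\}$ is the set of maximizers of $r_k-\hat p\cdot d_k$. The selected option lies in $K_p(Z)$, so
\begin{equation}\label{eq:gB}
z-\Delta\ge g\ge0,\qquad B(q)=\E[z-\Delta]\ge\E[g].
\end{equation}
We will prove that
\begin{equation}\label{eq:key}
\tfrac12\E[\Delta^2]\le L\,\E[g].
\end{equation}
This suffices. Indeed, $\frac12z^2\le\frac12\Delta^2+z(z-\Delta)\le\frac12\Delta^2+\varepsilon(z-\Delta)$, and then \eqref{eq:gB} and \eqref{eq:key} give $\frac12\E[z^2]\le(L+\varepsilon)B(q)$.

The main step is a deterministic inequality.

\begin{claim}\label{cl:path}
Every request $Z$ satisfies $\int_1^\infty g(Z^s)s^{-3}\,ds\ge\frac12\Delta(Z)^2$.
\end{claim}
\begin{proof}
Let $\tilde g(v)$ be the value of $g$ at the request $(vr_k,d_k)_k$. By homogeneity, $g(Z^{1/v})=\tilde g(v)/v$. The integral in the claim therefore equals $\int_0^1\tilde g(v)\,dv$.

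Define $\phi(v)=\max_k(vr_k-\hat p\cdot d_k)$ and $\chi(v)=\max_k(vr_k-\hat q\cdot d_k)$. Both are convex and piecewise linear, vanish at $0$, and have slopes in $[0,1]$. For $\zeta\in[0,1]$, let $x(\zeta)=\inf\{v\in[0,1):\phi'_+(v)>\zeta\}$, with $\inf\emptyset=1$. Define $y(\zeta)$ from $\chi$ in the same way. These functions are nondecreasing. The regions $\{\zeta<\phi'(v)\}$ and $\{v>x(\zeta)\}$ of the unit square agree up to a null set, and likewise for $\chi$. Hence, for $v\in[0,1]$,
\[
\phi(v)=\int_0^1(v-x(\zeta))^+d\zeta,\qquad\chi(v)=\int_0^1(v-y(\zeta))^+d\zeta.
\]
In particular, $\Delta=\phi(1)-\chi(1)=\int_0^1(y-x)\,d\zeta$.

For any option $k$, evaluating $\chi$ at $w=y(r_k)$ gives
\[
\hat q\cdot d_k\ge wr_k-\chi(w)=\int_0^{r_k}y(\zeta)\,d\zeta.
\]
Where $\phi$ is differentiable, every option attaining $\phi(v)$ has $r_k=\phi'(v)$. So for almost all $v$,
\[
\tilde g(v)\ge\int_0^1(v-y(\zeta))^+d\zeta-\int_0^{\phi'(v)}(v-y(\zeta))\,d\zeta.
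\]
Integrating over $v$, exchanging the integrals and applying Jensen's inequality, we obtain
\[
\int_0^1\tilde g\,dv\ge\int_0^1\Big[\frac{(1-y)^2}{2}-\int_{x}^1(v-y)\,dv\Big]d\zeta=\frac12\int_0^1(x-y)^2d\zeta\ge\frac12\Delta^2.\qedhere
\]
\end{proof}

Suppose Assumption~\ref{as:size} holds. An option with $|d_k|>\omega$ has negative surplus at both $\hat p$ and $\hat q$, so $g(Z)=g([Z])$ for every request. Also, $g$ is nonnegative and vanishes at the null request. The assumption therefore gives $\int_1^\infty\E[g(Z^s)]s^{-3}ds\le L\,\E[g(Z)]$, and Claim~\ref{cl:path} yields \eqref{eq:key}.

Suppose Assumption~\ref{as:reward} holds, and write $Z=(r,d)$. For $x$ strictly between $p\cdot d$ and $q\cdot d$, we have $g(x,d)=|x-q\cdot d|$. The part of this interval inside $(0,r)$ has length $|\Delta|$ and lies on one side of $q\cdot d$. Thus $\int_0^rg(x,d)\,dx\ge\Delta^2/2$, and
\[
\tfrac12\E[\Delta^2]\le\E\int_0^1g(x,d)\,\PP(r>x\mid d)\,dx\le L\,\E[g].
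\]
This is again \eqref{eq:key}. \qed

\section{Proof of Lemma \ref{lem:step}}
Put $\varepsilon=8/W\le1$ and $\Lambda=L+\varepsilon$. Let $h=(p_ja_j)_j$, $\tilde h=h-\E h$ and $\Sigma=\E[hh^\top]$. By \eqref{eq:greedy},
\[
|h|\le1,\qquad|\tilde h|\le2,\qquad\operatorname{tr}\Sigma\le\E|h|\le\bar\rho\le1.
\]
Define
\[
J=p\cdot C+(\tau-1)D(p)-W\sum_j\log p_j,\qquad M=\frac{\tau-1}{\Lambda}\Sigma+\frac W2I,\qquad\ell=\tfrac12\tilde h^\top M^{-1}\tilde h.
\]
We first show that, for each realization of $a$,
\begin{equation}\label{eq:pathstep}
\Psi_{\tau-1}(C-a)\ge J-p\cdot a-\ell.
\end{equation}
Take any $q\in(0,\infty)^m$ and put $x_j=q_j/p_j-1$. By \eqref{eq:foc}, the objective defining $\Psi_{\tau-1}(C-a)$, evaluated at $q$, equals $J-p\cdot a$ plus
\begin{equation}\label{eq:rem}
-x\cdot\tilde h+(\tau-1)B(q)+W\sum_j\big(x_j-\log(1+x_j)\big).
\end{equation}
Here $B(q)\ge0$ by \eqref{eq:subgrad}. We also use $t-\log(1+t)\ge t^2/(2(1+|t|))$, valid for $t>-1$. Let $s=\|x\|_\infty$, and consider two cases.

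(i) If $s>\varepsilon$, the last term of \eqref{eq:rem} is at least $\frac{Ws^2}{2(1+s)}\ge\frac{W\varepsilon s}{2(1+\varepsilon)}\ge2s\ge x\cdot\tilde h$. So \eqref{eq:rem} is nonnegative.

(ii) If $s\le\varepsilon$, every consumption vector $a'$ that the rule can select satisfies $(q-p)\cdot a'\le\varepsilon\,p\cdot a'\le\varepsilon$. Lemma~\ref{lem:curv} gives $B(q)\ge x^\top\Sigma x/(2\Lambda)$. The last term of \eqref{eq:rem} is at least $\frac W4\|x\|_2^2$. So \eqref{eq:rem} is at least $-x\cdot\tilde h+\frac12x^\top Mx\ge-\ell$.

This proves \eqref{eq:pathstep}. Inequality \eqref{eq:jump} follows, because $\Psi_{\tau-1}(C)\le J$, $p\cdot a\le1$ and $\ell\le4/W\le1$.

Next, \eqref{eq:greedy} gives $\bar\rho+J-p\cdot\bar a=\Psi_\tau(C)$. Hence the left side of \eqref{eq:step} is at most $\E\ell\le\frac12\operatorname{tr}(M^{-1}\Sigma)$. Since $\Sigma\preceq I$ and $W/2=4/\varepsilon\ge1/\Lambda$, we have $M\succeq\tau\Sigma/\Lambda$. The trace is therefore at most $m\Lambda/\tau$. Since $M\succeq\frac W2I$, it is also at most $2\bar\rho/W$. \qed

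\section{Proof of Lemma \ref{lem:total}}
Let $C_\tau,p_\tau,y_\tau,\bar a_\tau,\bar\rho_\tau$ be the quantities of the policy when $\tau$ periods remain, for $0\le\tau\le T$. By \eqref{eq:greedy} and \eqref{eq:foc},
\begin{equation}\label{eq:ident}
\Psi_\tau(C_\tau)=\tau\bar\rho_\tau+mW-W\sum_j\log p_{\tau,j}.
\end{equation}
The logarithms are bounded random variables. Indeed, $p_{\tau,j}\ge W/c_j$, and by \eqref{eq:jump} and $D\le1$ the left side falls by at most $3$ per period apart from discards.

Write $p^*=p_T$ and $U=p^*\cdot c+TD(p^*)=T\bar\rho_T+mW$. The initial rule is feasible in \eqref{eq:LP}, so $mW\le U\le\LP+mW$. Let $\cE$ be $\Theta$ plus the expected sum of the right sides of \eqref{eq:step} over all periods. Define
\[
\Gamma_\tau=U-\sum_{\sigma>\tau}\E\bar\rho_\sigma-\tau\,\E\bar\rho_\tau .
\]
Rewards are at least net rewards, so Lemma~\ref{lem:ub} gives $\LP-\E[V]\le\Gamma_0+|c|/\omega$. We bound $\Gamma_0$ in three steps.

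\medskip\noindent\textbf{Bound on the reserve.} Sum \eqref{eq:step} over the periods $\sigma>\tau$, include the discards, and use \eqref{eq:ident}. Since $p^*_j/p_{\tau,j}=p_j^*y_{\tau,j}/W$, Jensen's inequality gives
\begin{equation}\label{eq:self}
\Gamma_\tau\le\cE+mW+W\sum_j\E\log\frac{p^*_j}{p_{\tau,j}}\le\cE+mW\Big(1+\log\frac{\E[p^*\cdot y_\tau]}{mW}\Big).
\end{equation}
By the definition of $D$, every period satisfies
\begin{equation}\label{eq:lag}
\bar\rho_\sigma\le D(p^*)+p^*\cdot\bar a_\sigma.
\end{equation}
Moreover, $\sum_{\sigma>\tau}\E\bar a_\sigma\le c-\E C_\tau$ and $\tau\bar a_\tau=C_\tau-y_\tau$. Together these give $\E[p^*\cdot y_\tau]\le\Gamma_\tau$. Substitute this into \eqref{eq:self} and use $1+\log t\le1+t/2$. We obtain
\begin{equation}\label{eq:reserve}
\E[p^*\cdot y_\tau]\le\Gamma_\tau\le2\cE+2mW,\qquad0\le\tau\le T.
\end{equation}

\medskip\noindent\textbf{Bound on $\cE$.} By \eqref{eq:foc}, $\E C_{\sigma-1}\le\E C_\sigma-\E[C_\sigma-y_\sigma]/\sigma$. For $\sigma\ge2$ this reads
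\[
\frac{\E C_{\sigma-1}}{\sigma-1}\le\frac{\E C_\sigma}{\sigma}+\frac{\E y_\sigma}{\sigma(\sigma-1)}.
\]
Summing over $\sigma>\tau\ge1$ and applying \eqref{eq:reserve} yields $\E[p^*\cdot C_\tau]\le\frac\tau Tp^*\cdot c+2\cE+2mW$. Consumption in the last $\tau$ periods is at most $C_\tau$, so \eqref{eq:lag} implies
\[
\sum_{\sigma=1}^\tau\E\bar\rho_\sigma\le\frac{\tau U}{T}+2\cE+2mW.
\]
Take $\tau_0=\lfloor TmW/U\rfloor\le T$. Then $\sum_{\tau_0<\sigma\le T}1/\sigma\le1+\log(U/(mW))\le H$. Use the first bound in \eqref{eq:step} for $\sigma>\tau_0$ and the second for $\sigma\le\tau_0$. This gives
\[
\cE\le\Theta+\frac{(L+8/W)\,mH}{2}+\frac{2\cE+3mW}{W}.
\]
Since $W=8\sqrt H\ge8$, we have $(1-2/W)^{-1}\le1+3/W$. Therefore
\begin{equation}\label{eq:E}
\cE\le\Big(1+\frac3W\Big)\Big(\Theta+m\Big[\frac{LH}2+\frac{\sqrt H}2+3\Big]\Big)\le2\Theta+m\Big[\frac{LH}{2}+5(1+L)\sqrt H\Big].
\end{equation}

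\medskip\noindent\textbf{Bound on $\Gamma_0$.} By \eqref{eq:reserve} and \eqref{eq:E},
\[
\frac{\E[p^*\cdot y_0]}{mW}\le2+\frac{2\cE}{mW}\le4(1+L)\sqrt H+\frac{4\Theta}{mW}.
\]
The logarithm of the right side is at most $\log4+L+\frac12\log H+\Theta/(mW)$. Inserting this in \eqref{eq:self} and using \eqref{eq:E}, we get
\[
\Gamma_0\le\cE+8m\sqrt H\big(1+\log4+L+\tfrac12\log H\big)+\Theta\le m\,\cR(H)+3\Theta,
\]
as required. \qed

\section{Proof of Theorem \ref{thm:lower}}
We begin with one resource. A size $v=\infty$ means that no usable request arrives.

\begin{lemma}\label{lem:one}
Fix $\beta,A>0$. Consider a sequence of one-resource problems with unit rewards, sizes $v\in(0,\infty]$ and capacity $c=T\,\E[v\ind{v\le1}]$. Suppose
\[
\E[v^2\ind{v\le w}]=\nu w^\beta\ \text{ for }w\in[\tfrac12,2],\qquad\PP(v\le2)\le A\nu,
\]
where $\nu\to0$ and $N=T\nu\to\infty$. Then $N\le\LP\le AN$, and every policy has regret at least $(\frac1{2\beta}-o(1))\log N$.
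\end{lemma}
\begin{proof}
Implied constants depend only on $\beta$ and $A$. In this proof let $D(p)=\E(1-pv)^+$. Accepting exactly when $v\le1$ is optimal in \eqref{eq:LP}, so
\[
\LP=c+TD(1)=T\,\PP(v\le1)\in[N,AN].
\]
On $(\frac12,2)$ the size has density $\beta\nu w^{\beta-3}$. Hence $D''(p)=\beta\nu p^{-\beta}$ on the same interval.

\medskip\noindent\textbf{Bound on any policy.} Fix $\eta>0$, small in terms of $\beta$ and $A$. Let $X_t=v_t\ind{v_t\le1}$ and $b=\E X_t\le A\nu$. Define $P_0=1$ and
\[
\theta_t=\frac1{\beta\,(\nu(T-t)+\eta^{-3})},\qquad P_t=P_{t-1}+\theta_t(X_t-b)\,\ind{|P_{t-1}-1|\le\eta}.
\]
Since $\theta_t\le\eta^3/\beta\le\eta$, this is a martingale with $|P_t-1|\le2\eta$. Also,
\[
\operatorname{Var}(P_{t-1})\le\nu\sum_{s<t}\theta_s^2\le\theta_t/\beta,\qquad\text{so}\qquad\PP(|P_{t-1}-1|>\eta)\le\eta/\beta^2.
\]
Let $x_t$ indicate acceptance in period $t$. Feasibility gives $P_T(c-\sum_tv_tx_t)\ge0$. The martingale property gives $\E[P_Tv_tx_t]=\E[P_tv_tx_t]$. Therefore
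\begin{equation}\label{eq:relax}
\E\sum_tx_t\le c+\sum_t\E(1-P_tv_t)^+.
\end{equation}
On the event $|P_{t-1}-1|\le\eta$, we have
\[
(1-P_tv_t)^+\le(1-P_{t-1}v_t)^+-\theta_tv_t^2\ind{v_t\le1-2\eta}+2\theta_tb\,\ind{v_t\le2}.
\]
To see this, note that both arguments of the positive parts are nonnegative when $v_t\le1-2\eta$, and both are negative when $v_t>2$. In between, use $P_t\ge P_{t-1}-\theta_tb$.

Off that event, $P_t=P_{t-1}$. Taking expectations, we find
\[
\E(1-P_tv_t)^+\le\E D(P_{t-1})-(1-O(\eta+\nu))\,\nu\theta_t.
\]
Taylor's formula and the variance bound give $\E D(P_{t-1})\le D(1)+(\frac12+O(\eta))\nu\theta_t$. Finally, $\sum_t\nu\theta_t\ge\beta^{-1}\log(1+\eta^3N)$. So \eqref{eq:relax} yields
\begin{equation}\label{eq:online}
\E\sum_tx_t\le\LP-\Big(\frac1{2\beta}-O(\eta+\nu)\Big)\log(1+\eta^3N).
\end{equation}

\medskip\noindent\textbf{Bound on the prophet.} Let $Q(p)=pc+\sum_t(1-pv_t)^+$. The fractional hindsight optimum is $\inf_{p>0}Q(p)$, and rounding it down loses at most $1$. Note that $\E Q(1)=\LP$. Put $S(w)=\sum_tv_t\ind{v_t\le w}$. Since $Q$ is convex with $Q'(p)=c-S(1/p)$ almost everywhere,
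\[
Q(1)-\inf Q=\int_0^1(S(w)-c)^+\frac{dw}{w^2}+\int_1^\infty(c-S(w))^+\frac{dw}{w^2}.
\]
We show that the right side has expectation $O(1)$.

For $w\in[\frac12,2]$, the sum $S(w)$ has variance $O(N)$ and fourth central moment $O(N^2)$. The difference $\E S(w)-c$ has the sign of $w-1$ and magnitude $\Omega(N|w-1|)$. For any random variable $X$ and $x>0$, we have $\E(X-x)^+\le\min\{(\E X^2)^{1/2},\E X^4/x^3\}$. The expected integrand on $[\frac12,2]$ is therefore
\[
O\big(\min\{\sqrt N,\ N^{-1}|w-1|^{-3}\}\big),
\]
which integrates to $O(1)$.

The range $w>2$ contributes at most $\frac12\E(c-S(2))^+=O(1/N)$. The integral over $w<\frac12$ is at most $\ind{S(\frac12)>c}\cdot\#\{t:v_t\le\frac12\}$. The event has probability $O(N^{-2})$ by the fourth moment bound, and the count has second moment $O(N^2)$. By the Cauchy--Schwarz inequality, this range contributes $O(1)$.

Thus $\E[V^{\rm off}]\ge\LP-O(1)$. Combine this with \eqref{eq:online}, pass to the limit along the sequence, and then let $\eta\downarrow0$.
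\end{proof}

In an $n$-diagonal instance, only class $i$ earns reward on resource $i$. Both the prophet's problem and \eqref{eq:LP} split into $n$ one-resource problems. The bound \eqref{eq:online} applies to the reward of any policy on each resource, because $P_t$ is a martingale for the full history. It remains to check the hypotheses of Lemma~\ref{lem:one} with $\beta=1/L$.

(a) Define $\mu$ by $\frac Tn\cdot\frac{\alpha}{\alpha+1}\mu^{\alpha+1}=1$. For resource $i$, put $v=u/\mu$ on class $i$ and $v=\infty$ otherwise. Once $2\mu\le1$, the hypotheses hold with $\beta=\alpha+2$, $\nu=\frac{\alpha\mu^\alpha}{n(\alpha+2)}$ and $A=2^\alpha(\alpha+2)/\alpha$. Here $N$ is of order $T^{1/(1+\alpha)}$. Assumption~\ref{as:size} follows from Lemma~\ref{lem:examples}(a) and (b).

(b) Let $\beta=1/L$. For each integer $N\ge2$, put $\omega=2N$ and $\nu=N/T$, with $T$ chosen below. Give $u$ an atom of mass $2^{2-\beta}n\nu$ at $\frac12$, the density $n\nu\beta w^{\beta-3}$ on $(\frac12,\omega)$, and all remaining mass at $2\omega$. Choose $T\ge N^2$ so large that the remaining mass is nonnegative. Then $\E[u^2\ind{u\le w}]=n\nu w^\beta$ on $[\frac12,\omega]$. So \eqref{eq:scalar} holds with $\bar\omega=\omega$, and Assumption~\ref{as:size} follows.

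Put $v=u$ on class $i$ and $v=\infty$ otherwise, and give every resource the capacity $T\,\E[v\ind{v\le1}]$. Because $v\ge\frac12$, this capacity is at most $2N=\omega$, and $\PP(v\le2)\le2^{2+\beta}\nu$. Hence $|c|/\omega\le m$ and Lemma~\ref{lem:one} applies. \qed

\section{Proof of Theorem \ref{thm:class}}
Fix a class $i$, order the resources as in Algorithm~\ref{alg:two}, and put $r_{i,m+1}=0$.

\begin{claim}\label{cl:nest}
If a copy with capacity $C$ accepts a class-$i$ request, so does every copy with capacity $\tilde C\ge C$.
\end{claim}
\begin{proof}
Copies with equal capacities act identically, so let $0<C<\tilde C$, with prices $p$ and $\tilde p$. Adding the two optimality inequalities from \eqref{eq:Psi} gives $(p-\tilde p)(C-\tilde C)\le0$, so $\tilde p\le p$. If $\tilde p<p$, a request with nonnegative surplus at $p$ has positive surplus at $\tilde p$, because $u>0$. If $\tilde p=p$, then \eqref{eq:foc} forces a larger threshold for ties at $\tilde C$, and both copies use the same uniform variable.
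\end{proof}

The update in step 4 preserves the order $C_0\le C_1\le\dots\le C_m$. By Claim~\ref{cl:nest}, the accepting copies are exactly $j,\dots,m$. Positive capacities stay positive, since $u\le C_j/W$. No difference $C_l-C_{l-1}$ ever increases, and serving with resource $j$ lowers the $j$th difference by $u$. Class $i$ therefore uses at most $c_{ij}$ of resource $j$, and the policy is feasible.

Just before an overflow at $j$ we have $C_j>C_{j-1}$, because $j$ is the first accepting copy. Just after it, $C_j=C_{j-1}$, and this equality persists. So there are at most $m$ overflows.

Each copy with positive capacity follows $\mathrm{ABP}_1$, except that an overflow at $j$ may lower the capacity of a copy $l<j$ from $C_l\le C_j$ to $C_j-u$. The function $\Psi_{\tau-1}$ is nondecreasing and is the same for all copies. By \eqref{eq:jump} applied to copy $j$,
\[
\Psi_{\tau-1}(C_l)-\Psi_{\tau-1}(C_j-u)\le\Psi_{\tau-1}(C_j)-\Psi_{\tau-1}(C_j-u)\le2.
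\]
Thus Lemma~\ref{lem:total} applies to each copy, with one resource and $\Theta=2m$. Let $V_l$ be the virtual reward of copy $l$ and $C_l^0$ its initial capacity. Then
\begin{equation}\label{eq:copy}
\E[V_l]\ge\Phi_i(C_l^0)-\cR(H_i)-6m-C_m^0/\bar\omega.
\end{equation}
This also holds when $C^0_l=0$, since $\Phi_i(0)=0$.

Put $\delta_l=r_{il}-r_{i,l+1}\ge0$, so that $\sum_l\delta_l\le1$. A request served by resource $j$ earns $\xi r_{ij}=\xi\sum_{l\ge j}\delta_l$, and each overflow forgoes at most $1$. The real reward from class $i$ is therefore at least $\sum_l\delta_lV_l-m$.

On the other hand, class $i$ contributes to \eqref{eq:LP} the amount
\[
\sum_l\delta_l\,T\,\E\Big[\ind{\text{class }i}\,\xi\sum_{j\le l}x_j(Z)\Big]\le\sum_l\delta_l\,\Phi_i(C_l^0).
\]
The inequality holds because $\sum_{j\le l}x_j$ is a feasible acceptance rule for the one-resource relaxation with capacity $C_l^0$. By \eqref{eq:copy}, the expected real reward of class $i$ falls short of its contribution by at most $\cR(H_i)+7m+C_m^0/\bar\omega$. Sum over the classes, use $\sum_i\sum_jc_{ij}/b_{ij}\le|c|/\underline b$, and apply Lemma~\ref{lem:ub}. \qed

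\end{document}
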